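\documentclass[reqno,11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\Mg}{\overline{\mathcal M}_g}
\newcommand{\Ngn}{\overline{\mathcal N}_{g,n}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\dred}{\delta_{\mathrm{red}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\let\geq\geqslant
\let\leq\leqslant

\begin{document}

\title[The moduli space of nodal curves]{On the Kodaira dimension of the moduli space of curves with arbitrarily many nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schwarz's theorem that the moduli space $\Ngn$ of $n$-nodal curves of geometric genus $g$ is of general type for $5\leq g\leq 23$ and $n_{\min}(g)\leq n\leq n_{\max}(g)$. The proof shows that the upper bound is unnecessary, lowers $n_{\min}(g)$ for $g=8,9,22$, and includes $g=4$. The number of nodes enters the canonical class only as the coefficient of a big class. Hence each genus requires a single inequality, which can be checked by hand.
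\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the moduli space $\Ngn=\M_{g,2n}/G$ of complex $n$-nodal curves of geometric genus $g$. The marked points $x_1,\dots,x_{2n}$ are arranged in pairs $(x_j,y_j)$ with $y_j=x_{n+j}$, and $G=(\mathbb Z_2)^n\rtimes S_n$ is the group of permutations respecting this arrangement. Gluing the two points of each pair produces the nodal curve.

Harris, Mumford and Eisenbud proved that $\Mg$ is of general type for $g\geq24$ (see \cite{HM,EH}). Their method was carried over to pointed curves in \cite{L,F1,F2}, and to the quotient by the full symmetric group in \cite{FV1}. For nodal curves, the main theorem of Schwarz \cite{S} states that $\Ngn$ is of general type if $5\leq g\leq23$ and $n_{\min}(g)\leq n\leq n_{\max}(g)$, with the bounds reproduced below. That paper asks whether the upper bound is sharp. We prove the following stronger statement.

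\begin{theorem}\label{main}
For $4\leq g\leq 23$, the space $\Ngn$ is of general type for all $n\geq n_0(g)$, where $n_0(g)$ is given in the second row of the following table.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|*{20}{c}}
g&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21&22&23\\ \hline
n_0&9&9&9&8&7&7&6&6&6&6&5&6&5&5&5&4&4&2&1&1\\ \hline
n_{\min}&-&9&9&8&8&8&6&6&6&6&5&6&5&5&5&4&4&2&2&1\\
n_{\max}&-&10&14&18&21&25&28&32&35&38&42&46&49&52&56&60&63&66&70&74
\end{array}
\]
\end{theorem}

The second theorem of \cite{S}, obtained there by a separate argument, comes out of the same proof.

\begin{theorem}\label{large}
For $g\geq24$ and all $n\geq1$, the space $\Ngn$ is of general type.
\end{theorem}

Since \cite{S} was written, $\Mg$ has been shown to be of general type for $g=22,23$ in \cite{FJP}, and for $g=19,20,21$ in the preprint \cite{F3}. In these genera the fibration argument of \cite{S} then gives general type for every $n$. We do not use these results, nor any result on the Kodaira dimension of $\M_{g,2n}$. For $g\leq18$, the removal of the upper bound appears to be new.

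The table of \cite{S} contains 713 pairs $(g,n)$. Most of them are treated there by solving a system of linear inequalities with computer algebra, and nine need individual arguments. Two observations make this unnecessary.

First, on the fibre power of the universal curve, the class which has to be big is
\[
13\lambda-2\delta-3\delta_1+nL .
\]
Here $L$ is the relative canonical class of the surface $\Sym^2C$, averaged over the pairs, and $L$ is itself big. So it is enough to make $13\lambda-2\delta-3\delta_1+tL$ effective for some $t<n$.

Second, divisors of Weierstrass type should be placed on whole pairs and averaged over $G$ only. In \cite{S} they are averaged over $S_{2n}$. This spreads their vanishing over all diagonals, although it is needed only along the $n$ diagonals $x_j=y_j$, and the loss grows with $n$. Averaging over $G$ gives coefficients independent of $n$, and hence a number $t$ which depends only on $g$.

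Several ingredients come from earlier work. The idea of combining a divisor of small slope with divisors of Weierstrass type is Logan's \cite{L}; see \cite{FV1} for a slope criterion on $\M_{g,g}/S_g$. Pullbacks under gluing maps, and the Hilbert scheme of points on $\Sym^2C$, are used in \cite{S}. Pluricanonical forms on fibre powers go back to \cite{CHM}. Our divisor in genus 14 is a variant of a construction of Kad\i k\"oyl\"u \cite{K}.

Besides standard facts on moduli of curves (see \cite{ACG}) and on Hilbert schemes, we quote three inputs: the list of automorphisms of small age in \cite{HM}, the classes of known divisors on the unpointed spaces $\Mg$, and, for $g=14$ only, the maximal rank theorem for quadrics. Except in genus 22, these divisors on $\Mg$ are the ones used in \cite{S}. The pointed divisors $\mathfrak{Mrc}$, $\mathfrak{Nfold}$ and $\mathfrak{Lin}$, which \cite{S} takes from \cite{F2}, are not needed.

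The paper is organized as follows. Section \ref{criterion} shows that suitable invariant forms are regular on a smooth model of $\Ngn$. Section \ref{divisors} constructs the effective classes and derives our criterion for general type. Section \ref{standard} proves Theorem \ref{large} and all but six genera of Theorem \ref{main}. Section \ref{special} treats the remaining six.

\section{Pluricanonical forms on the moduli space of nodal curves}\label{criterion}

Fix $g\geq4$ and $n\geq1$. Let $\cX$ be the $2n$-fold fibre power of the universal curve over the stack $\Mg$. It parametrizes stable curves with $2n$ arbitrary points. The quotient $X/G$ of its coarse space $X$ is birational to $\Ngn$. Let $\cU\subset\cX$ be the open substack on which no point lies at a node. It is smooth over $\Mg$, and its complement has codimension two. As $\cX$ is a local complete intersection, it is therefore normal, and sections of line bundles on $\cX$ extend from $\cU$ to $\cX$.

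We write $\lambda$, $\delta_i$ and $\delta=\sum_{i\geq0}\delta_i$ for the Hodge class and the boundary divisors of the stack $\Mg$, and also for their pullbacks. Let $\omega_i$ be the relative dualizing class of the $i$th factor, let $\Delta_{ij}\subset\cU$ be the divisor $x_i=x_j$, and put $P_j=\Delta_{j,n+j}$. We set
\[
\omega=\frac1n\sum_{i=1}^{2n}\omega_i,\qquad P=\frac1n\sum_{j=1}^nP_j,\qquad L=\omega-P .
\]
A rational class on $\cU$ is \emph{effective} if a positive multiple has a nonzero section. It is \emph{big} if the sections of a positive multiple define a generically finite rational map.

The stack $\Mg$ has canonical class $13\lambda-2\delta$. We shall work with
\begin{equation}\label{K}
K:=K_{\cU}-3\delta_1-\sum_{j=1}^nP_j=13\lambda-2\delta-3\delta_1+nL .
\end{equation}
A section of $mK$ is an $m$-canonical form on $\cU$ vanishing to order at least $3m$ along $\delta_1$ and at least $m$ along each $P_j$. If it is $G$-invariant, it defines a rational $m$-canonical form on $X/G$.

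To control the poles of such a form we need the following result. If a linear map of finite order has eigenvalues $e^{2\pi\sqrt{-1}\alpha_i}$ with $0\leq\alpha_i<1$, its \emph{age} is $\sum\alpha_i$.

\begin{theorem}[{\cite[Theorem 2]{HM}}]\label{age}
Let $\sigma\neq1$ be an automorphism of a stable curve $C$ of genus $g\geq4$. Suppose that $\sigma$ has age less than $1$ on the cotangent space of the universal deformation space $\Def(C)$. Then $C$ has an elliptic tail on which $\sigma$ has order $2$, $4$ or $6$, and $\sigma$ is the identity on the rest of $C$.
\end{theorem}

The next proposition replaces the extension theorems of \cite{FV1,S}. The first half of its proof is the known argument for symmetric powers (compare \cite{AA}). The second half is a relative form of the Reid--Tai argument.

\begin{proposition}\label{extension}
Let $Y\to X/G$ be a projective resolution of singularities. Every $G$-invariant section $\eta$ of $mK$ is a regular $m$-canonical form on $Y$. Consequently, if $K$ is big, then $\Ngn$ is of general type.
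\end{proposition}

\begin{proof}
Let $E\subset Y$ be a prime divisor. We show that $\eta$ has no pole along $E$.

\smallskip
\emph{Case I: $E$ dominates $\Mg$.} It suffices to prove regularity on the fibre $Y_C$ over a general curve $C$, after dividing by the $m$th power of a local volume form on the base. Put $S=\Sym^2C$. The form induced on $C^{2n}$ is invariant and vanishes to order at least $m$ along the ramification divisor of $C^{2n}\to S^n$. It therefore descends to a regular $S_n$-invariant form on $S^n$. The map $S^n\to\Sym^nS$ is \'etale in codimension one, and $\mathrm{Hilb}^n(S)\to\Sym^nS$ is a crepant resolution (see \cite{B}). So the form is regular on $\mathrm{Hilb}^n(S)$, and hence on the birational smooth projective variety $Y_C$.

\smallskip
\emph{Case II: $E$ does not dominate $\Mg$.} Take a small polydisc $T$ around a general point of $E$, with coordinates $u,w_1,w_2,\dots$ such that $E=\{u=0\}$. Let $C$ be the stable curve at its centre, and let $X_C$ be the $2n$-fold fibre power of the universal curve over $\Def(C)$. Then $T$ maps to $X_C/(\Aut(C)\times G)$. The quotient map is finite, and it is \'etale over the image of $T\setminus E$. Since $T\setminus E$ has cyclic fundamental group, there is a cover $T'\to T$, given by $u=v^r$, with a lift $T'\to X_C$. Put $\zeta=e^{2\pi\sqrt{-1}/r}$. The lift intertwines $v\mapsto\zeta v$ with an element $(\sigma,\tau)\in\Aut(C)\times G$, and $\sigma^r=1$.

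Near the image of the centre of $T'$, normality of $X_C$ allows us to write
\[
\eta=h\cdot\Bigl(\beta\wedge\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_{2n}}{z_{2n}}\Bigr)^{\otimes m},\qquad
\beta=\theta^3\,dt_1\wedge\dots\wedge dt_{3g-3},
\]
with $h$ holomorphic. Here the $t_i$ are coordinates on $\Def(C)$, $\theta$ is a local equation of $\delta_1$, and $dz_j/z_j$ generates $\omega_j$. For $z_j$ we take a branch coordinate if $x_j$ is a node, and a nowhere vanishing fibre coordinate otherwise.

Call a form on $T'$ \emph{logarithmic} if, near a general point of $\{v=0\}$, it is a holomorphic combination of wedge products of $dv/v$ and the $dw_i$. The form $df/f$ is logarithmic for every holomorphic $f\not\equiv0$. Since $du=rv^r\,dv/v$, regularity of $\eta$ along $E$ follows once we show that $\beta/v^r$ is logarithmic.

If $\sigma=1$, then $\beta$ comes from a holomorphic form on $T$. Its pullback to $E$ vanishes, because $E$ does not dominate $\Mg$. Thus $\beta=u\beta_1+du\wedge\beta_2$ with $\beta_1,\beta_2$ holomorphic, and $\beta/u$ is logarithmic.

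If $\sigma\neq1$, choose the $t_i$ so that $\sigma^*t_i=\zeta^{e_i}t_i$ with $0\leq e_i<r$. Then $v^{e_i}$ divides $t_i$ on $T'$, so $dt_i/v^{e_i}$ is logarithmic. We are done if $\sum e_i\geq r$. Otherwise Theorem \ref{age} gives an elliptic tail on which $\sigma$ has order $k\in\{2,4,6\}$. Take for $t_1$ the parameter smoothing the node at which the tail is attached. It is multiplied by a primitive $k$th root of unity, so $e_1\geq r/k$. As $t_1$ divides $\theta$, it now suffices to have $3e_1+\sum e_i\geq r$. This is clear for $k\leq4$. For $k=6$, the parameter $t_2$ deforming the tail is multiplied by a primitive cube root of unity, and $4e_1+e_2\geq 2r/3+r/3=r$.

\smallskip
Finally, if $K$ is big, the ring $\bigoplus_mH^0(\cU,mK)$ has transcendence degree $\dim Y+1$. It is integral over its ring of $G$-invariants, which we have just embedded in the canonical ring of $Y$. Hence $Y$ is of general type.
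\end{proof}

\section{Effective $G$-invariant classes}\label{divisors}

All our invariant classes are obtained by the following rule.

\begin{lemma}\label{average}
Suppose that $A+\sum c_i\omega_i-\sum_{i<j}d_{ij}\Delta_{ij}$ is effective, where $A$ comes from $\Mg$ and all $d_{ij}\geq0$. Put $c=\frac12\sum c_i$ and $p=\sum_{j=1}^n d_{j,n+j}$. Then $A+cL-(p-c)P$ is effective. In particular, $A+cL$ is effective if $p\geq c$.
\end{lemma}

\begin{proof}
Add back the diagonals other than the $P_j$, and average over $G$. The average of $P_j$ is $P$, and the average of $\omega_i$ is $\frac12\omega=\frac12(L+P)$.
\end{proof}

We begin with divisors on $\Mg$. Define $s_g$ in five genera by
\[
s_{10}=7,\quad s_{12}=\frac{4415}{642},\quad s_{16}=\frac{407}{61},\quad s_{21}=\frac{2459}{377},\quad s_{22}=\frac{1665}{256}.
\]
For all other $g\geq4$ put
\[
s_g=6+\frac{12}{g+1}\quad(g+1\text{ composite}),\qquad s_g=6+\frac{14g+4}{g(g+2)}\quad(g+1\text{ prime}).
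\]

\begin{theorem}[\cite{EH,FP,FV2,F1,F2}]\label{slopes}
For every $g\geq4$ there is an effective divisor on $\mathcal M_g$ whose closure in $\Mg$ has class a positive multiple of
\[
s_g\lambda-\delta_0-\sum_{i\geq1}b_i\delta_i,\qquad\text{with } b_1=12-s_g\text{ and all }b_i\geq1 .
\]
When $s_g=6+12/(g+1)$, one has $b_i=6i(g-i)/(g+1)$.
\end{theorem}

The two general formulas are those of the Brill--Noether and Petri divisors \cite[Theorems 1 and 2]{EH}. For $g=10$ see \cite{FP}, for $g=12$ see \cite[Section 6]{FV2}, for $g=16,22$ see \cite[Theorems 1.1 and 1.2]{F1}, and for $g=21$ see \cite[Theorems 1.1, 1.4 and 1.5]{F2}.

\begin{lemma}\label{B}
The following classes are effective on $\cU$:
\[
B=s_g\lambda-\delta-(11-s_g)\delta_1,\qquad B'=s_{g+1}\lambda-\delta+L-P .
\]
\end{lemma}

\begin{proof}
For $B$ this is immediate from Theorem \ref{slopes}. For $B'$, let $\chi\colon\cU\to\M_{g,2}\to\M_{g+1}$ be the map which keeps the pair $(x_1,y_1)$ and glues it. Its image is dense in $\delta_0$. Since $s_{g+1}\leq8$, the class $s_{g+1}\lambda-\delta-3\delta_1$ on $\M_{g+1}$ is represented by an effective $\mathbb Q$-divisor not containing $\delta_0$. So its pullback is effective.

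Under gluing, $\lambda$ pulls back to $\lambda$, and the total boundary pulls back to the total boundary of $\M_{g,2}$ minus $\psi_1+\psi_2$ (see \cite[Chapter XVII]{ACG}). On $\cU$ these last three classes become $\delta+P_1$, $\omega_1+P_1$ and $\omega_{n+1}+P_1$. Thus
\[
\chi^*\delta=\delta-\omega_1-\omega_{n+1}-P_1 .
\]
Moreover $\chi^*\delta_1\geq P_1$, since the glued curve has a tail of arithmetic genus one when $x_1=y_1$. Hence $s_{g+1}\lambda-\delta+\omega_1+\omega_{n+1}-2P_1$ is effective, and Lemma \ref{average} applies with $c=1$, $p=2$.
\end{proof}

We turn to Logan's divisors of Weierstrass type \cite{L}. The part of their class which we need is easily derived. Let $\pi$ be the universal curve over $\cU$, and let $D=\sum a_ix_i$ with integers $a_i\geq0$. Then $J_k(D)=\pi_*(\omega_\pi^k|_D)$ is a vector bundle of rank $\sum a_i$. Replacing $D$ by $D+x_i$ extends it by the line bundle $x_i^*\bigl(\omega_\pi^k(-D)\bigr)$, whose class is $(k+a_i)\omega_i-\sum_{j\neq i}a_j\Delta_{ij}$. By induction,
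\begin{equation}\label{jets}
c_1J_k(D)=\sum_i\Bigl(ka_i+\binom{a_i}2\Bigr)\omega_i-\sum_{i<j}a_ia_j\Delta_{ij}.
\end{equation}

In characteristic zero, general points with prescribed multiplicities of total $d$ impose independent conditions on any $d$-dimensional space of sections of a line bundle on a smooth curve. So if $\sum a_i=g$, the evaluation map $\pi_*\omega_\pi\to J_1(D)$ is generically an isomorphism, and $c_1J_1(D)-\lambda$ is effective. Lemma \ref{average} gives the effective class
\begin{equation}\label{W}
-\lambda+cL-(p-c)P,\qquad c=\frac12\sum_{i=1}^{2n}\binom{a_i+1}2,\quad p=\sum_{j=1}^na_ja_{n+j}.
\end{equation}
Call weights with sum $g$ \emph{balanced} if in each pair they are either both zero, or both positive and differ by at most one.

\begin{lemma}\label{balanced}
For balanced weights, the class $W=cL-\lambda$ is effective. Furthermore, $L$ is big.
\end{lemma}

\begin{proof}
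A pair with weights $(a,a)$ contributes $a(a-1)/2$ to $p-c$, and a pair with weights $(a+1,a)$ contributes $(a^2-1)/2$. Both are nonnegative for $a\geq1$. This proves the first claim.

Now put the weights $\lceil g/2\rceil,\lfloor g/2\rfloor$ on a single pair. As $g\geq4$, we have $p>c$. Substituting $P=\omega-L$ in \eqref{W} shows that $pL-(p-c)\omega-\lambda$ is effective. Since $cL-\lambda$ and $\lambda$ are effective too, for each $N$ some positive multiple of $L$ is the sum of $\omega+N\lambda$ and an effective class. But $\omega$ is relatively ample on $\cX\to\Mg$ and $\lambda$ is big on $\Mg$, so $\omega+N\lambda$ is big for large $N$.
\end{proof}

We can now state our sufficient condition.

\begin{proposition}\label{crit}
If $13\lambda-2\delta-b\delta_1+tL$ is effective for some rational numbers $b\geq3$ and $t<n$, then $\Ngn$ is of general type.
\end{proposition}

\begin{proof}
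By \eqref{K}, $K$ is the sum of this class, the effective class $(b-3)\delta_1$ and the big class $(n-t)L$. Apply Proposition \ref{extension}.
\end{proof}

\section{Standard cases in the proof of Theorem \ref{main}: Reduction to one inequality}\label{standard}

Since $s_g\leq17/2$, we always have $2(11-s_g)\geq3$.

\begin{proof}[Proof of Theorem \ref{large} and of the case $g=23$]
For $g\geq23$ one has $s_g\leq13/2$. This is clear if $g+1$ is composite. If $g+1$ is prime, then $g\geq28$, so that $2(14g+4)<g(g+2)$. Thus $2B+(13-2s_g)\lambda$ satisfies Proposition \ref{crit} with $t=0$.
\end{proof}

For $g\leq22$ we have $2s_g>13$, and balanced weights give the effective class
\[
2B+(2s_g-13)W=13\lambda-2\delta-2(11-s_g)\delta_1+c(2s_g-13)L .
\]
Therefore $\Ngn$ is of general type as soon as
\begin{equation}\label{ineq}
t:=c\,(2s_g-13)<n .
\end{equation}

In the following table, $a^k$ stands for $k$ points of weight $a$, and all other points have weight zero. In each row the number of positive weights is even and at most $2n_0(g)$, and any two of them differ by at most one. So they can be arranged in a balanced way for every $n\geq n_0(g)$.
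\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c|c|c}
g&s_g&2s_g-13&\text{weights}&c&t&n_0(g)\\ \hline
4&17/2&4&1^4&2&8&9\\
6&47/6&8/3&1^6&3&8&9\\
8&22/3&5/3&1^8&4&20/3&7\\
10&7&1&1^{10}&5&5&6\\
12&4415/642&242/321&1^{12}&6&484/107&6\\
13&48/7&5/7&2,\,1^{11}&7&5&6\\
15&27/4&1/2&2^3,\,1^9&9&9/2&6\\
16&407/61&21/61&2^6,\,1^4&11&231/61&5\\
17&20/3&1/3&2^7,\,1^3&12&4&5\\
19&33/5&1/5&3^3,\,2^5&33/2&33/10&4\\
20&46/7&1/7&3^4,\,2^4&18&18/7&4\\
21&2459/377&17/377&6,\,5^3&33&561/377&2\\
22&1665/256&1/128&11^2&66&33/64&1
\end{array}
\]
In every row $t<n_0(g)$, so \eqref{ineq} holds for all $n\geq n_0(g)$. This proves Theorem \ref{main} except for $g=5,7,9,11,14,18$.

\section{Proof of Theorem \ref{main}: The remaining genera}\label{special}

Throughout this section $n\geq n_0(g)$. In each case we exhibit a class as in Proposition \ref{crit}.

\subsection*{Genus 5, 7, 9 and 11}
Here
\[
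n_0(g)=\frac{23-g}2=\frac{g+1}2\,(2s_g-13).
\]
The balanced weights $2,1^{g-2}$ give $W=\frac{g+1}2L-\lambda$, and hence $t=n_0(g)$ in \eqref{ineq}. Any improvement therefore suffices. We obtain one from $B'$, because $s_{g+1}<s_g$ in all four cases:
\[
\frac{47}6<8,\qquad\frac{22}3<\frac{15}2,\qquad7<\frac{36}5,\qquad\frac{4415}{642}<7 .
\]
Since $2n\geq g+1$, we can put weight one on both points of $(g-1)/2$ pairs and on one further point. By \eqref{W}, the class $W'=-\lambda+\frac g2L+\frac12P$ is effective. Let $z=\frac74s_g+\frac14s_{g+1}-13$. All the slopes just listed exceed $27/4$, so $\frac12<z<2s_g-13$. Then
\[
\tfrac74B+\tfrac14B'+\tfrac12W'+\bigl(z-\tfrac12\bigr)W
=13\lambda-2\delta-\tfrac74(11-s_g)\delta_1+\tfrac{g+1}2\,zL
\]
is effective, with $\frac74(11-s_g)>3$ and $\frac{g+1}2z<n_0(g)$.

\subsection*{Genus 18}
We have $s_{18}=302/45$ and $s_{19}=33/5$. The balanced weights $2^8,1^2$ occupy five pairs and give $W=13L-\lambda$. Then
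\[
\tfrac34B+\tfrac54B'+\tfrac{17}{60}W=13\lambda-2\delta-\tfrac{193}{60}\delta_1+\tfrac{74}{15}L
\]
is effective, with $\frac{193}{60}>3$ and $\frac{74}{15}<5$.

\subsection*{Genus 14}
Put $\dred=\delta_1+\dots+\delta_7$. By Theorem \ref{slopes}, the class $\frac{34}5\lambda-\delta-\frac{21}5\dred$ is effective. We need one further class.

\begin{lemma}\label{quadrics}
For $g=14$ and $n\geq5$, the class $Q=5\lambda-\delta+4\dred+14L$ is effective.
\end{lemma}

\begin{proof}
We use the maximal rank theorem for quadrics (\cite{Ba}, \cite[Theorem 1.1]{JP}): for a general linear series $(A,V)$ of given degree and dimension at least $3$ on a general curve, the map $\Sym^2V\to H^0(A^2)$ is injective or surjective. In genus 14, the general $\mathfrak g^6_{19}$ and $\mathfrak g^5_{18}$ are obtained from the canonical series by subtracting seven and eight general points, respectively.

Let $D=\sum_{j=1}^3(x_j+y_j)+x_4$. We first work over the locus of irreducible curves in $\cU$, and consider
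\[
V=\pi_*\omega_\pi(-D),\qquad F=\pi_*\omega_\pi^2(-2D),\qquad J=J_1(y_4)\otimes J_1(2x_5+y_5),
\]
of ranks $7$, $25$ and $3$. The sheaf $V$ is the kernel of the generically surjective map $\pi_*\omega_\pi\to J_1(D)$. So it is locally free outside codimension two, and $c_1V$ is the sum of $\lambda-c_1J_1(D)$ and an effective class. The sheaf $F$ is the kernel of $\pi_*\omega_\pi^2\to J_2(2D)$, which is surjective for degree reasons. By Mumford's formula, $c_1F=13\lambda-\delta-c_1J_2(2D)$.

Multiplication of sections, and the inclusion $\Sym^2V\subset V\otimes V$ followed by evaluation, define a map between sheaves of rank 28,
\[
\Phi\colon\Sym^2V\longrightarrow F\oplus J .
\]
We claim that $\Phi$ is injective at a general point. By the maximal rank theorem, the kernel $I$ of $\Sym^2V\to F$ has dimension $3$. The contraction $\Sym^2V\to V$ with evaluation at $y_4$ has kernel $\Sym^2H^0(K_C-D-y_4)$, of dimension $21$. By the same theorem, this kernel injects into the $23$-dimensional space $H^0(2K_C-2D-2y_4)$, so it meets $I$ trivially. The image of $I$ is thus a $3$-dimensional space of differentials which does not depend on $x_5,y_5$. None of its nonzero elements vanishes on the general divisor $2x_5+y_5$. This proves the claim.

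Hence $c_1F+c_1J-8c_1V$ is effective. By \eqref{jets}, each point of $D$ contributes $8-5=3$ times its class $\omega_i$, and each diagonal between two points of $D$ has coefficient $4-8=-4$. It follows that over irreducible curves $M-\Gamma$ is effective, where
\[
M=5\lambda-\delta+\sum c_i\omega_i,\qquad\Gamma=4(P_1+P_2+P_3)+2P_5 .
\]
Here $c_i=1$ at $y_5$, $c_i=3$ at the other nine points of the first five pairs, and $c_i=0$ elsewhere. In particular $\sum c_i=28$.

It remains to bound the poles along $\dred$. We have obtained a $\mathbb Q$-Cartier divisor $H$ of class $M$ on $\cX$ such that $H\geq\Gamma$ away from $\dred$. Let $k$ be the smallest rational number for which the divisor $H+k\dred$ is effective. Some component of $\dred$ in $\cX$ is then not contained in its support. A general point of that component is a pointed curve $C_1\cup C_2$ with one node, where $C_1$ has genus $q\geq7$.

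Move the point of attachment along $C_1$, keeping everything else fixed. This gives a complete curve in $\cX$ on which $H+k\dred$ has nonnegative degree. On this curve $\lambda$ has degree $0$, and both $\delta$ and $\dred$ have degree $2-2q$. The class $\omega_i$ has degree $1$ if $x_i\in C_1$, and degree $0$ otherwise. Therefore
\[
0\leq(k-1)(2-2q)+28,
\]
so that $k\leq1+28/12<4$. Thus $M+4\dred-\Gamma$ is effective on $\cU$, and Lemma \ref{average} applies with $c=p=14$.
\end{proof}

Finally,
\[
\tfrac13Q+\tfrac53\Bigl(\tfrac{34}5\lambda-\delta-\tfrac{21}5\dred\Bigr)=13\lambda-2\delta-\tfrac{17}3\dred+\tfrac{14}3L
\]
is effective. Since $\dred\geq\delta_1$ and $\frac{14}3<5$, Proposition \ref{crit} applies for all $n\geq5$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
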